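\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\numberwithin{equation}{section}

\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\mathbb P}
\newcommand{\mL}{\mathscr L}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}

\begin{document}

\title[Simple immersions without classification]{Simple immersions of wonderful varieties without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}


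\begin{abstract}
Let $G$ be a connected semisimple complex algebraic group. By a theorem of Pezzini, a wonderful $G$-variety embeds equivariantly in the projective space of a simple $G$-module exactly when all its stabilizers are self-normalizing, and the module determines the embedding. We give a short proof which does not use the classification of wonderful varieties of rank $1$. If the natural map ramifies, a parity argument gives an element of a maximal torus which normalizes a stabilizer without belonging to it.
\end{abstract}

\maketitle

\section{Introduction}

The complete symmetric varieties of De Concini and Procesi \cite{DP83} are orbit closures in projective spaces $\p(V)$, where $V$ is a simple module of a semisimple group $G$. Wonderful varieties generalize them, and Brion asked in \cite{Br90} about the existence of such ``simple immersions'' in this wider setting. Pezzini gave the answer in \cite{Pe07}: a simple immersion exists if and only if every stabilizer is self-normalizing, and it is unique once $V$ is given (theorem \ref{thm:main} below). The result was later used by Losev to prove that Demazure embeddings are smooth \cite{Lo09}, and by Bravi and Cupit-Foutou to study invariant Hilbert schemes \cite{BC08}.

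The proof in \cite{Pe07} reduces to cuspidal varieties of rank $1$, and then goes through their classification (\cite{Ah83}, \cite{Wa96}). Two infinite series and a variety of type $\mathsf G_2$ require explicit equations of $B$-stable divisors. We know of no earlier proof that avoids the classification.

Here we deduce the theorem from the local structure theorem. At a suitable point of an orbit of rank $1$, with spherical root $\gamma$, the Lie algebra of the stabilizer $H$ contains for each simple root $\alpha$ an element
\[ e_{-\alpha}+\xi_{\alpha,1}+\xi_{\alpha,2}+\cdots, \qquad \xi_{\alpha,k}\text{ of weight }k\gamma-\alpha. \]
If a finite map to $\p(V)$ is not a closed immersion, the point can be chosen so that the terms with $k=1$ vanish. The terms with $k\geq3$ then vanish too: $k\gamma-\alpha$ is not a root, except in one configuration in $\mathsf G_2$, which is settled by taking two brackets. Only even terms remain. Hence an element $t$ of the maximal torus with $\gamma(t)=-1$ normalizes $H$, although it moves the point. Uniqueness and the converse implication follow from a comparison of weights in $V$. The argument uses no parabolic induction, no combinatorics of colours, and no prior knowledge of the symmetric case.

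Several ingredients come from earlier work. The reduction to one tangent space is due to Luna \cite{Lu02}. It is also the first step in \cite{Pe07}, from which we take the maps $F_\mL$ and the way of deducing self-normalization from uniqueness. Describing a spherical subalgebra by negative root vectors plus correction terms, so that sums of two roots appear, goes back to Brion \cite{Br90}. Weight computations with simple root vectors, close to those of \ref{subsect:end}, occur in \cite{Ja07} and \cite[\S3]{BC08}. Lemma \ref{lemma:unique} is a variant of the multiplicity one property of spherical subgroups \cite{VK78}. The new step is the parity argument, proposition \ref{prop:parity}. The only facts on wonderful varieties that the proof takes for granted are propositions \ref{prop:general} and \ref{prop:chart}.

\section{Definitions}

\subsection{Wonderful varieties}
Let $G$ be a connected, simply connected, semisimple algebraic group over $\C$. Let $B$ and $B_-$ be opposite Borel subgroups and $T=B\cap B_-$. We write $\Phi\supset\Phi^+\supseteq S$ for the roots, the roots of $B$ and the simple roots. Gothic letters denote Lie algebras, and $W_\lambda$ is the weight space of weight $\lambda$ in a $T$-module $W$. For each $\alpha\in S$ we fix an $\mathfrak{sl}_2$-triple $e_\alpha,h_\alpha,e_{-\alpha}$ with $e_{\pm\alpha}\in\g_{\pm\alpha}$. The stabilizer of a point $x$ is $G_x$, and $\p(V)$ is the space of lines in $V$.

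\begin{definition}
A smooth complete irreducible $G$-variety $X$ is {\em wonderful of rank $r$} if it contains smooth $G$-stable prime divisors $D_1,\ldots,D_r$, with normal crossings and non-empty intersection, such that two points are in the same $G$-orbit precisely when they lie on the same divisors $D_i$.
\end{definition}

From now on $X$ is wonderful. Its only closed orbit is $Z=\bigcap_iD_i$, so $B_-$ has exactly one fixed point $z$ in $X$, and $z\in Z$. The weights of $T$ in $T_zX/T_zZ$ are the {\em spherical roots}; they form a set $\Sigma$.

\begin{prop}[{\cite{Lu96}, \cite[\S30]{Ti11}}]\label{prop:general}
A wonderful variety is projective, and the closures of its $G$-orbits are wonderful. Every $G$-equivariant automorphism of its open orbit extends to the whole variety.
\end{prop}

The last assertion expresses the uniqueness of the wonderful completion of a homogeneous space.

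\subsection{The canonical chart}
Let $P\supseteq B$ be the parabolic subgroup opposite to $G_z$, with Levi subgroup $L=P\cap G_z$ and unipotent radical $U$. The local structure theorem takes the following form for $X$.

\begin{prop}[{\cite{BLV86}, \cite{Lu96}, \cite[\S\S29--30]{Ti11}}]\label{prop:chart}
The spherical roots are linearly independent and extend to characters of $L$. There is an $L$-stable locally closed subvariety $M\subseteq X$ containing $z$ such that:
\begin{enumerate}
\item $M$ is $L$-isomorphic to the module $\bigoplus_{\gamma\in\Sigma}\C_\gamma$, with $z$ as origin, where $L$ acts on the line $\C_\gamma$ through $\gamma$;
\item the map $U\times M\to X$, $(u,m)\mapsto um$, is an open immersion;
\item every $G$-orbit of $X$ meets $M$ in exactly one $T$-orbit.
\end{enumerate}
\end{prop}

We identify the chart $X_0=UM$ with the $L$-module $\fu\oplus M$, by the $L$-equivariant map $(\xi,m)\mapsto\exp(\xi)m$. Thus $X_0$ is also identified with $T_zX$, and $\fu$ with both $Z\cap X_0$ and $T_zZ$. For $x\in X_0$ the set $UTx=Gx\cap X_0$ is open in $Gx$, whence
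\begin{equation}\label{eq:open}
\g=\Lie(G_x)+\ft+\fu.
\end{equation}
Being a character of $L$, a spherical root is orthogonal to all roots of $L$.

\subsection{Line bundles and simple maps}\label{subsect:maps}

\begin{definition}
A {\em simple map} is a $G$-equivariant morphism $F\colon X\to\p(V)$, where $V$ is a simple $G$-module. It is a {\em simple immersion} if it is a closed immersion.
\end{definition}

Finite simple maps always exist. Let $\mL$ be an ample, globally generated line bundle on $X$, with its $G$-linearization. The restriction $\Gamma(X,\mL)\to\Gamma(Z,\mL)$ is non-zero, and its target is simple by the Borel--Weil theorem. Hence some simple submodule $V_\mL\subseteq\Gamma(X,\mL)$ maps isomorphically onto $\Gamma(Z,\mL)$. The base locus of $V_\mL$ is closed, $G$-stable and does not contain $Z$, so it is empty. We obtain a simple map $F_\mL\colon X\to\p(V_\mL^*)$, which is finite because $F_\mL^*\OO(1)=\mL$ is ample.

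Now let $F\colon X\to\p(V)$ be any simple map. Fix a lowest weight vector $v_0\in V$, of weight $\mu$, and let $V_+$ be the sum of the other weight spaces. Then $F(z)=[v_0]$. The affine chart $v_0+V_+$ of $\p(V)$ is $B$-stable, so its preimage is a $B$-stable open neighbourhood of $z$. This preimage contains $M$, since $z$ is in the closure of every $T$-orbit of $M$, and hence it contains $X_0$. So there is a polynomial map $v\colon X_0\to v_0+V_+$ such that
\[ F(x)=[v(x)],\qquad v(tx)=\mu(t)^{-1}\,t\,v(x)\qquad(x\in X_0,\ t\in T). \]
Expanding $v$ in monomials, we get
\begin{equation}\label{eq:onM}
v(x)\in\bigoplus_{\sigma\in\N\Sigma}V_{\mu+\sigma}\qquad\text{for all }x\in M.
\end{equation}
In the same way, if $x\in X_0$ is a $T$-eigenvector of weight $\gamma$, then for $y\in\C$
\begin{equation}\label{eq:online}
v(yx)=v_0+yv_1+y^2v_2+\cdots,\qquad v_k\in V_{\mu+k\gamma},\quad v_1=T_zF(x).
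\end{equation}
If $F$ is finite, some $v_k$ with $k\geq1$ is non-zero. All weights of $V$ are in $\mu+\N S$, so we recover the well-known inclusion
\begin{equation}\label{eq:positive}
\Sigma\subseteq\Q_{\geq0}S.
\end{equation}

\section{Simple immersions}

\subsection{Main theorem}

\begin{thm}[Pezzini]\label{thm:main}
A wonderful $G$-variety $X$ admits a $G$-equivariant closed immersion into $\p(V)$ for some simple $G$-module $V$ if and only if $G_x=N_G(G_x)$ for all $x\in X$. For each $V$ there is at most one such immersion.
\end{thm}

As in \cite{Pe07}, existence is proved in a sharper form. Only the open orbits of the wonderful subvarieties of rank $1$ matter, that is, the orbits of dimension $\dim Z+1$.

\begin{thm}\label{thm:finite}
Suppose that $X$ satisfies:
\begin{itemize}
\item[(R)] $G_x=N_G(G_x)$ for all $x\in X$ with $\dim Gx=\dim Z+1$.
\end{itemize}
Then every finite simple map $X\to\p(V)$ is a closed immersion.
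\end{thm}

Ample line bundles on $X$ are always globally generated \cite{Br89}, so this applies to $F_\mL$ for every ample $\mL$. We prove theorem \ref{thm:finite} in section \ref{sect:rank1} and theorem \ref{thm:main} in section \ref{sect:proof}.

\subsection{Reduction to rank $1$}

\begin{definition}
A point $x\in X_0=\fu\oplus M$ is {\em axial} if it is an $L$-eigenvector and does not lie in $\fu$.
\end{definition}

An axial point $x$ projects to a non-zero eigenvector of $M$. Hence its weight $\gamma$ is a spherical root, and $\dim Gx=\dim UTx=\dim Z+1$. Moreover
\begin{equation}\label{eq:HcapP}
G_x\cap P=\ker(\gamma\colon L\to\C^\times).
\end{equation}
Indeed, suppose that $ulx=x$ with $u\in U$ and $l\in L$. Projecting to $M$ gives $\gamma(l)=1$, so $lx=x$. Then $u=1$, because $U$ acts freely on $X_0$.

The next lemma is a form of Luna's reduction \cite{Lu02}.

\begin{lem}\label{lemma:reduction}
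Let $F\colon X\to\p(V)$ be a finite simple map. Then $\xi\mapsto\xi v_0$ is injective on $\fu$. If $F$ is not a closed immersion, the kernel of $T_zF$ contains an axial point.
\end{lem}
\begin{proof}
The fibre of $F$ over $[v_0]$ is finite and stable under the connected group $B_-$, so its only point is $z$. Therefore $G_{[v_0]}=G_z$, and $F$ maps $Z$ isomorphically onto its image. So the restriction of $T_zF$ to $\fu$, which is the map $\xi\mapsto\xi v_0$, is injective.

Suppose that $T_zF$ is injective. Then the scheme-theoretic fibre over $[v_0]$ is a reduced point. By Nakayama's lemma, the cokernel of $\OO_{\p(V)}\to F_*\OO_X$ vanishes at $[v_0]$. Its support is closed and $G$-stable, and every non-empty closed $G$-stable subset of $\p(V)$ contains $[v_0]$. So the cokernel is zero, and $F$ is a closed immersion.

Otherwise $\ker T_zF$ is a non-zero $L$-submodule of $\fu\oplus M$ which meets $\fu$ trivially. It is isomorphic to a submodule of $M$, so it contains an $L$-eigenvector, and this is an axial point.
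\end{proof}

\section{Stabilizers in rank $1$}\label{sect:rank1}

\subsection{General considerations}
Let $x$ be an axial point of weight $\gamma$, and put $H=G_x$. By \eqref{eq:open}, for each $\alpha\in S$ there is an element of $\h$ in $e_{-\alpha}+\ft+\fu$. The kernel of $\gamma$ in $T$ is contained in $H$, and its eigenspace in $\g$ containing $e_{-\alpha}$ is $\bigoplus_{k\in\Z}\g_{k\gamma-\alpha}$. Projecting onto this eigenspace, we obtain an element
\begin{equation}\label{eq:eta}
\eta_\alpha=e_{-\alpha}+\sum_{k\geq1}\xi_{\alpha,k}\ \in\h,\qquad \xi_{\alpha,k}\in(\ft+\fu)_{k\gamma-\alpha}.
\end{equation}
There are no terms $\xi_{\alpha,k}$ with $k\leq0$, by \eqref{eq:positive}. Any choice of such elements, together with $H\cap B$, determines $H$:

\begin{lem}\label{lemma:generate}
Let $K\subseteq H$ be a closed subgroup such that $H\cap B\subseteq K$ and $\eta_\alpha\in\fk$ for all $\alpha\in S$. Then $K=H$.
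\end{lem}
\begin{proof}
An iterated bracket of $j$ elements $\eta_\alpha$ equals the same bracket of the $e_{-\alpha}$, plus terms whose weights have height $>-j$. The latter brackets span the root spaces of height $-j$. By induction on $j$ we get $\g=\fb+\fk$, so $BK$ is open in $G$.

For $h\in H$ the open sets $BK$ and $BKh$ meet. Hence $h=k_1bk_2$ with $k_1,k_2\in K$ and $b\in B$. Then $b\in H\cap B\subseteq K$, and so $h\in K$.
\end{proof}

The root system leaves room for very few terms in \eqref{eq:eta}.

\begin{lem}\label{lemma:roots}
Let $\gamma\in\Z S$, $\alpha\in S$ and an integer $k\geq3$ be such that $k\gamma-\alpha\in\Phi^+\cup\{0\}$. Then $k=3$ and $\gamma=\alpha+\alpha'$, where $\alpha$ and $\alpha'$ are the long and the short simple root of a component of $\Phi$ of type $\mathsf G_2$.
\end{lem}
\begin{proof}
Put $\beta=k\gamma-\alpha$. Neither $\alpha/k$ nor $2\alpha/k$ is in $\Z S$, so $\beta\neq0,\alpha$. The roots in the plane spanned by $\alpha$ and $\beta$ form a root system of rank $2$. Its basis contained in $\Phi^+$ has the form $\{\alpha,\alpha'\}$, and it is part of some basis of $\Phi$ by \cite[VI, \S1.7, Proposition 24]{Bo68}. Therefore $\gamma=p\alpha+q\alpha'$ with $p,q\in\Z$, and
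\[ \beta=(kp-1)\alpha+kq\,\alpha',\qquad q\geq1. \]
In rank $2$, a root can have $\alpha'$-coefficient at least $3$ only in type $\mathsf G_2$ with $\alpha'$ short, and the root is then $\alpha+3\alpha'$ or $2\alpha+3\alpha'$. This forces $k=3$ and $p=q=1$. Finally, a subdiagram of type $\mathsf G_2$ of a Dynkin diagram is a connected component. So our subsystem is a component of $\Phi$, and $\alpha'\in S$.
\end{proof}

\subsection{A criterion for $H\neq N_GH$}
The model for the following proposition is $G=SL_2$, with $\h$ spanned by $e_{-\alpha}+e_\alpha$. For $X=\p^2$ we have $\gamma=2\alpha$, the vector $e_\alpha$ is the term $\xi_{\alpha,1}$, and $H=N_GH$. For $X=\p^1\times\p^1$ we have $\gamma=\alpha$, the same vector is the term $\xi_{\alpha,2}$, and $H\neq N_GH$.

\begin{prop}\label{prop:parity}
Let $x$ be an axial point and $H=G_x$. If the elements \eqref{eq:eta} can be chosen with $\xi_{\alpha,1}=0$ for all $\alpha\in S$, then $H\neq N_GH$.
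\end{prop}
\begin{proof}
We may assume that $H$ contains the centre of $G$, since otherwise the conclusion is clear. Then the weight $\gamma$ of $x$ is trivial on the centre, that is, $\gamma\in\Z S$.

We first show that $\xi_{\alpha,k}=0$ for $k\geq3$. By lemma \ref{lemma:roots} we need only consider $\xi_{\alpha,3}$, with $\gamma=\alpha+\alpha'$ as in that lemma. For $k\geq2$ the weight $k\gamma-\alpha'=k\alpha+(k-1)\alpha'$ is not a root, so
\[ \eta_{\alpha'}=e_{-\alpha'},\qquad \eta_\alpha=e_{-\alpha}+\xi_{\alpha,2}+\xi_{\alpha,3}. \]
As $2\gamma$ is not a root, $\zeta=[\eta_{\alpha'},\eta_\alpha]$ has the form $\zeta_-+\zeta_+$, with $0\neq\zeta_-\in\g_{-\gamma}$ and $\zeta_+\in\g_\gamma$. As $-\gamma-\alpha$ is not a root, the components of $[\zeta,\eta_\alpha]$ have weights $j\gamma-\alpha$ with $j\geq1$. So $[\zeta,\eta_\alpha]$ lies in $\h\cap\fb$, which is contained in $\fl$ by \eqref{eq:HcapP}. Its component of weight $2\gamma-\alpha$ is $[\zeta_-,\xi_{\alpha,3}]$. Now $2\gamma-\alpha$ and $\gamma$ are short roots of $\mathsf G_2$, hence not orthogonal, and so $2\gamma-\alpha$ is not a root of $L$. Thus $[\zeta_-,\xi_{\alpha,3}]=0$. Since $[\g_{-\gamma},\g_{3\gamma-\alpha}]=\g_{2\gamma-\alpha}\neq0$, this gives $\xi_{\alpha,3}=0$.

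We now have $\eta_\alpha=e_{-\alpha}+\xi_{\alpha,2}$ for all $\alpha\in S$. Choose $t\in T$ with $\gamma(t)=-1$. Then
\[ \Ad(t)\eta_\alpha=\alpha(t)^{-1}\eta_\alpha\qquad\text{for all }\alpha\in S, \]
and $t$ normalizes $H\cap B$ by \eqref{eq:HcapP}. Lemma \ref{lemma:generate}, applied to $K=H\cap tHt^{-1}$, gives $H\subseteq tHt^{-1}$. These two groups have the same dimension and the same number of components, so $t\in N_GH$. But $tx=-x\neq x$, so $t\notin H$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}\label{subsect:end}
Assume (R). Then no axial point satisfies the hypothesis of proposition \ref{prop:parity}.

We first deduce that {\em no spherical root is simple}. Suppose that $\alpha\in\Sigma\cap S$, and let $x\in M$ be an eigenvector of weight $\alpha$. We have $\ft=\C h_\alpha\oplus\ker\alpha$ and $\ker\alpha\subseteq\Lie(G_x)$. So by \eqref{eq:eta}, $\Lie(G_x)$ contains an element $e_{-\alpha}+bh_\alpha+ce_\alpha$ with $b,c\in\C$. The simple root $\alpha$ is orthogonal to the simple roots of $L$, so $e_\alpha$ lies in $\fu$ and commutes with $[\fl,\fl]$. Therefore the point
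\[ x'=\exp(-be_\alpha)x=(-be_\alpha,x)\in\fu\oplus M \]
is axial of weight $\alpha$. For this point we can take
\[ \eta_\alpha=\Ad(\exp(-be_\alpha))(e_{-\alpha}+bh_\alpha+ce_\alpha)=e_{-\alpha}+(b^2+c)e_\alpha, \]
which has $\xi_{\alpha,1}=0$. For any other simple root $\beta$ we have $\xi_{\beta,1}=0$ too, because $\alpha-\beta$ is not a root. So proposition \ref{prop:parity} applies to $x'$, a contradiction.

Now let $F\colon X\to\p(V)$ be a finite simple map, and suppose that it is not a closed immersion. Lemma \ref{lemma:reduction} gives an axial point $x\in\ker T_zF$; let $\gamma$ be its weight. By \eqref{eq:online},
\[ v(x)=v_0+v_2+v_3+\cdots,\qquad v_k\in V_{\mu+k\gamma}. \]
Let $\alpha\in S$, and take $\eta_\alpha\in\Lie(G_x)$ as in \eqref{eq:eta}. The vector $\eta_\alpha v(x)$ is a multiple of $v(x)$. Since $v_1=0$, its component of weight $\mu+\gamma-\alpha$ is $\xi_{\alpha,1}v_0$. On the other hand $\gamma\neq\alpha$, so $\gamma-\alpha\notin\N\gamma$ by \eqref{eq:positive}, and $v(x)$ has no component of that weight. Thus $\xi_{\alpha,1}v_0=0$. The vector $\xi_{\alpha,1}$ lies in $\fu$, because $\gamma-\alpha\neq0$, and so it vanishes by lemma \ref{lemma:reduction}.

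This holds for every $\alpha\in S$. So proposition \ref{prop:parity} applies to $x$, again a contradiction. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

If all stabilizers are self-normalizing, then (R) holds. By theorem \ref{thm:finite}, the maps $F_\mL$ of \ref{subsect:maps} are then simple immersions. Uniqueness is contained in the following lemma.

\begin{lem}\label{lemma:unique}
Let $X$ be any wonderful variety and $F\colon X\to\p(V)$ a simple immersion. Then $F$ is the only $G$-equivariant morphism from $X$ to $\p(V)$.
\end{lem}
\begin{proof}
The map $T_zF$ is injective, and it sends $(T_zX)_\lambda$ into $V_+\cap V_{\mu+\lambda}$. So each spherical root is a non-empty sum of simple roots. For $\alpha\in S$, the space $V_{\mu+\alpha}=\C e_\alpha v_0$ is contained in the image of $T_zZ$. Hence $(T_zX)_\alpha\subseteq T_zZ$, that is, $\alpha\notin\Sigma$. It follows that $\N\Sigma$ contains no simple root.

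Let $F'\colon X\to\p(V)$ be equivariant, and let $x\in M$. Write $F(x)=[v]$ and $F'(x)=[v']$ with $v,v'\in v_0+V_+$. For $\alpha\in S$, use \eqref{eq:open} to choose
\[ e_{-\alpha}+h+\xi\in\Lie(G_x),\qquad h\in\ft,\quad\xi\in\fu. \]
Both $v$ and $v'$ are eigenvectors of this element. By \eqref{eq:onM} neither has a component of weight $\mu+\alpha$. Comparing the coefficients of $v_0$, we see that both eigenvalues are $\mu(h)$. So $w=v-v'\in V_+$ satisfies
\[ e_{-\alpha}w=\mu(h)w-hw-\xi w. \]
Suppose that $w\neq0$, and let $w_\nu$ be a non-zero weight component of $w$ with $\nu$ minimal in the dominance order. The right hand side has no component of weight $\nu-\alpha$, so $e_{-\alpha}w_\nu=0$. This is true for all $\alpha\in S$. Since $V$ is simple, $w_\nu$ is a multiple of $v_0$, contrary to $w\in V_+$.

Hence $F$ and $F'$ agree on $M$, and therefore on $GM=X$.
\end{proof}

Finally, suppose that $X$ has a simple immersion $F$. Let $x\in X$ and $n\in N_G(G_x)$. By proposition \ref{prop:general}, the closure $Y$ of $Gx$ is wonderful, and the automorphism $gx\mapsto gnx$ of $Gx$ extends to an equivariant automorphism $\phi$ of $Y$. Lemma \ref{lemma:unique}, applied to $Y$, gives $F|_Y\circ\phi=F|_Y$. So $F(nx)=F(x)$, and $n\in G_x$ because $F$ is injective. Theorem \ref{thm:main} is proved. \qed

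\end{document}
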